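\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\dvol}{\,d{\rm vol}}
\DeclareMathOperator{\diam}{diam}

\calclayout

\begin{document}
\title[Convex potentials with arbitrarily small fundamental gap]
{Convex potentials make the fundamental gap arbitrarily small in negatively curved Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J\"ackel's theorem that every negatively curved Hadamard manifold contains convex domains of every diameter on which constant potentials do not minimize the fundamental gap among convex potentials. In fact, on every bounded domain in such a manifold, smooth convex potentials can make the gap arbitrarily small. The potentials are given by an explicit formula, and no eigenfunction has to be estimated.
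\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}

In Euclidean space, convexity of the domain and of the potential keeps the two lowest eigenvalues of a Schr\"odinger operator apart. This article gives an elementary construction which shows that in negative curvature this fails on every domain.

Let $(X,g)$ be a Hadamard manifold, i.e., a complete and simply connected Riemannian manifold of non-positive sectional curvature, of dimension $n \geq 2$. Let $\Omega \subseteq X$ be a bounded domain (non-empty, open, and connected) and $V$ a bounded potential. We write $\lambda_1 < \lambda_2 \leq \dots$ for the Dirichlet eigenvalues of $-\Delta+V$ on $\Omega$ and
\[
	\Gamma(\Omega;V) := \lambda_2-\lambda_1 > 0
\]
for the \emph{fundamental gap}. All constant potentials have the same gap, denoted by $\Gamma(\Omega)$.

\begin{theorem}\label{thm: main}
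Assume that the Hadamard manifold $X$ has negative sectional curvature, and let $\Omega \subseteq X$ be any bounded domain. Given an integer $k \geq 2$ and $\varepsilon > 0$, there is a function $V \in C^\infty(X)$, with positive definite Hessian on a closed ball containing $\Omega$, for which
\[
	0 \leq \lambda_1 < \lambda_k < \varepsilon.
\]
In particular, $\Gamma(\Omega;V) < \varepsilon$.
\end{theorem}

A geodesic ball $\Omega \subseteq X$ of radius $D/2$ is convex and has diameter $D$. Applying Theorem~\ref{thm: main} to it with $k=2$ and $\varepsilon=\Gamma(\Omega)$ gives the main theorem of \cite{J26}.

\begin{corollary}[J\"ackel]\label{cor: Jaeckel}
In every Hadamard manifold of negative sectional curvature and for every $D>0$, one can find a convex domain $\Omega$ of diameter $D$ and a convex potential $V$ on $\Omega$ with $\Gamma(\Omega;V) < \Gamma(\Omega)$.
\end{corollary}

For $X=\bbH^n$, Corollary~\ref{cor: Jaeckel} is due to Clutterbuck--J\"ackel--Nguyen \cite{CJN25}. Both \cite{CJN25} and \cite{J26} construct thin domains and determine the sign of a first variation of the gap at $V=0$. For this they approximate the first two eigenfunctions using Airy functions, which in \cite{J26} takes three successive perturbation arguments as well as decay estimates. The proof below needs none of these steps and no special domain. Its tools are the min-max principle, a Jacobi field estimate, and a Gaussian integral. Our potentials are large, so we obtain the full statement of \cite[Theorem 1]{J26}, but no information on the first variation at $V=0$.

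For convex domains and convex potentials in $\bbR^n$, Andrews--Clutterbuck \cite{AC11} proved that $\Gamma(\Omega;V) \geq 3\pi^2/\diam(\Omega)^2$. On an interval, constant potentials are minimizers by a theorem of Lavine \cite{Lav94}. For $n \geq 2$, Nguyen--Stancu \cite{NS26} recently extended an example of Amato--Bucur--Fragal\`a \cite[Remark 5]{ABF24} by showing that large multiples of the distance to suitable lines approach the Andrews--Clutterbuck bound on every fixed bounded convex domain. They deduce that constant potentials are never minimizers. As they do, we fix the domain and let the potential confine to a geodesic. Theorem~\ref{thm: main} says that in negative curvature the corresponding infimum is zero.

Convex \emph{domains} for which $\Gamma(\Omega)$ is arbitrarily small were found by Bourni--Clutterbuck--Nguyen--Stancu--Wei--Wheeler \cite{BCN+22} in $\bbH^n$ and by Khan--Nguyen \cite{KN24} in variable curvature. They use the fact that a convex tube in negative curvature can have a neck, and Lemma~\ref{lem: convexification}(i) below is a version of this fact for functions. One could also approach Corollary~\ref{cor: Jaeckel} by placing such a tube inside a ball and penalizing the distance to the tube, but this would leave all the work to \cite{KN24}. We use no result from any of these articles.

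\subsection{Strategy}

We choose a positive function $u$ first and then set
\[
	V := \frac{\Delta u}{u}.
\]
By the classical ground state substitution, $-\Delta+V$ is non-negative on $\Omega$, and it has $k$ small eigenvalues if the measure $u^2 \dvol$ has $k$ sufficiently pronounced bumps in $\Omega$. This mechanism is familiar from the Witten Laplacian \cite{Wit82}. Note that $u$ does not have to satisfy any boundary condition.

The task is to make $V$ convex. Let $\rho$ be the distance to a geodesic $\gamma$ that meets $\Omega$, and let $t$ be the coordinate along $\gamma$. We take $u$ to be a narrow Gaussian $e^{-(N+q(t))\rho^2/2}$ in the normal directions, with an \emph{arbitrary} positive profile $f(t)$ along $\gamma$. After a correction by the volume density, this leads to the exact formula
\[
	V = V_0 + N\big(N+2q(t)\big)\rho^2 - (n-1)N,
\]
where $V_0$ is independent of $N$. We choose $q$ so that $V_0(\gamma(t))=t^2$, which gives convexity along $\gamma$. Because the curvature is negative, the second summand is convex for large $N$, whatever $q$ is, and it provides convexity in all other directions. We are then free to give $f$ as many bumps as we like.

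The volume correction is standard in the theory of constrained quantum systems, and so is the idea that a varying normal frequency acts as a potential along the constraint (see for example \cite{FH01}, \cite{Mit00}, \cite{WT14}). The observation made here is that in negative curvature convexity puts no restriction on this effective potential.

\subsection{Structure of the article}

Section~\ref{sec: set up} defines the potentials. Section~\ref{sec: preliminaries} proves two standard estimates, one for eigenvalues and one for the Hessian of $\rho^2$. In Section~\ref{sec: proof} we check that the potentials are convex and prove Theorem~\ref{thm: main}.

\section{Set Up}\label{sec: set up}

\subsection{Domain and coordinates}

Let $X$ and $\Omega$ be as in Theorem~\ref{thm: main}, and put $m := n-1 \geq 1$. Fix a unit speed geodesic $\gamma \colon \bbR \to X$ with $\gamma(0) \in \Omega$, and a closed ball $K \supseteq \Omega$ centered at $\gamma(0)$. Let $e_1,\dots,e_m$ be a parallel orthonormal frame of the normal bundle of $\gamma$.

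In a Hadamard manifold, the normal exponential map of a complete geodesic is a diffeomorphism (see \cite{Her63} or \cite[Section 3]{BO69}). So we have global Fermi coordinates
\[
	\bbR \times \bbR^m \longrightarrow X, \quad (t,y) \longmapsto \exp_{\gamma(t)}\Big(\sum_i y_i e_i(t)\Big),
\]
in which $\rho := |y|$ is the distance to $\gamma$. We regard functions of $t$ as functions on $X$. Define smooth functions $h$ and $J>0$ on $X$ by
\[
	h := \tfrac{1}{2}\rho^2
	\quad \text{and} \quad
	d{\rm vol} = J \, dt \, dy.
\]
The Gauss lemma says that $\nabla h = \sum_i y_i \partial_{y_i}$. Hence $\Delta h = J^{-1}\sum_i \partial_{y_i}(Jy_i)$, and we obtain
\begin{equation}\label{eq: identities for h}
	|\nabla h|^2 = 2h,
	\qquad
	\langle \nabla h, \nabla t \rangle = 0,
	\qquad
	\Delta h = m + \langle \nabla h, \nabla \log J \rangle.
\end{equation}
In particular, $h=0$, $\nabla h=0$, and $\Delta h = m$ along $\gamma$.

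\subsection{The potentials}

\begin{definition}[Potentials]\label{def: potentials}
Given a smooth function $f \colon \bbR \to (0,\infty)$, set
\[
	w := f(t)J^{-1/2}
	\quad \text{and} \quad
	q(t) := \frac{1}{m}\left(\frac{\Delta w}{w}\big(\gamma(t)\big)-t^2\right).
\]
For $N \geq 0$, define smooth functions on $X$ by
\[
	u_N := w \, e^{-(N+q(t))h}
	\quad \text{and} \quad
	V_N := \frac{\Delta u_N}{u_N}.
\]
\end{definition}

\begin{lem}\label{lem: formula}
We have $V_0(\gamma(t))=t^2$ for all $t \in \bbR$, and
\[
	V_N = V_0 + 2N(N+2q)h - mN.
\]
\end{lem}

\begin{proof}
For smooth functions $u>0$ and $\phi$, the product rule gives
\begin{equation}\label{eq: product rule}
	\frac{\Delta(ue^{-\phi})}{ue^{-\phi}}
	= \frac{\Delta u}{u} + |\nabla \phi|^2 - \Delta \phi - 2\langle \nabla \phi, \nabla \log u \rangle.
\end{equation}
First take $u=w$ and $\phi=qh$. Along $\gamma$ we have $\nabla \phi=0$ and $\Delta \phi = mq$, so there $V_0 = \Delta w/w-mq=t^2$.

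Next take $u=u_0$ and $\phi=Nh$. Since $\log u_0 = \log f - \frac12 \log J - qh$, the identities \eqref{eq: identities for h} show that
\[
	\Delta h + 2\langle \nabla h, \nabla \log u_0 \rangle = m-4qh.
\]
Thus \eqref{eq: product rule} becomes $V_N = V_0+2N^2h-N(m-4qh)$.
\end{proof}

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Eigenvalue estimate}

\begin{lem}[Ground state substitution]\label{lem: ground state}
Let $u \in C^\infty(X)$ be positive, and let $\chi_1,\dots,\chi_k \in C_c^\infty(\Omega)$ be non-zero functions with pairwise disjoint supports. Then, for the potential $V=\Delta u/u$, we have
\[
	\lambda_1 \geq 0
	\quad \text{and} \quad
	\lambda_k \leq \max_{1 \leq i \leq k} \frac{\int_\Omega |\nabla \chi_i|^2u^2 \dvol}{\int_\Omega \chi_i^2u^2 \dvol}.
\]
\end{lem}

\begin{proof}
For $\chi \in C_c^\infty(\Omega)$ we have $|\nabla(\chi u)|^2 = |\nabla \chi|^2u^2+\langle \nabla(\chi^2u),\nabla u \rangle$. Integrating the last term by parts yields
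\[
	\int_\Omega \Big(|\nabla(\chi u)|^2+V(\chi u)^2\Big) \dvol = \int_\Omega |\nabla \chi|^2u^2 \dvol.
\]
Every function in $C_c^\infty(\Omega)$ has the form $\chi u$, so $\lambda_1 \geq 0$. The bound for $\lambda_k$ is the min-max principle applied to the span of the disjointly supported functions $\chi_1u,\dots,\chi_ku$.
\end{proof}

\subsection{Hessian estimate}

The strict negativity of the curvature enters only through the next lemma. It is a consequence of Rauch comparison for submanifolds \cite{War66}, and we include the argument. We write $d\rho^2$ for $d\rho \otimes d\rho$.

\begin{lem}\label{lem: Hessian}
There is $c>0$ such that
\[
	\nabla^2 h \geq c\big(d\rho^2+\rho^2 g\big) \quad \text{on } K \setminus \gamma(\bbR).
\]
Consequently, $\nabla^2h \geq 0$ on $K$, and $\nabla^2h(v,v)>0$ for every unit vector $v$ based in $K$ that is not of the form $\pm\gamma'(t)$.
\end{lem}

\begin{proof}
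The perpendiculars from points of $K$ to $\gamma$ stay in a compact set, on which $\sec \leq -\kappa^2$ for some $\kappa>0$. We claim that
\begin{equation}\label{eq: comparison}
	\nabla^2\rho \geq \kappa\tanh(\kappa\rho)\big(g-d\rho^2\big) \quad \text{on } K \setminus \gamma(\bbR).
\end{equation}
As $\nabla\rho$ lies in the kernel of both sides, it suffices to consider a non-zero vector $v \perp \nabla\rho$ at a point $x \in K \setminus \gamma(\bbR)$. It is the initial velocity of a curve $s \mapsto (t(s),\rho(x)\theta(s))$ with $|\theta(s)|=1$. The family of unit speed geodesics $r \mapsto (t(s),r\theta(s))$ has at $s=0$ the Jacobi field
\[
	Y(r)=\dot t \,\partial_t + r\sum_i \dot\theta_i \,\partial_{y_i},
	\qquad Y(\rho(x))=v.
\]
For $r>0$, this field is non-zero, orthogonal to $\nabla\rho$, and satisfies $Y'=\nabla_Y\nabla\rho$. Put $j := |Y|$. The vectors $Y(0)=\dot t\,\gamma'$ and $Y'(0)=\sum_i\dot\theta_ie_i$ are orthogonal, so $j'(0^+) \geq 0$. On $(0,\rho(x)]$, the Jacobi equation gives
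\[
	jj''=|Y'|^2-(j')^2-\sec(Y,\nabla\rho)\,j^2 \geq \kappa^2j^2.
\]
Therefore $j'\cosh(\kappa r)-\kappa j\sinh(\kappa r)$ is non-decreasing, and hence non-negative. At $r=\rho(x)$ we obtain $\nabla^2\rho(v,v)=jj' \geq \kappa\tanh(\kappa\rho)|v|^2$, which proves \eqref{eq: comparison}.

Since $\rho$ is bounded on $K$, there is $c \in (0,\frac12]$ with $c\rho^2 \leq \min\{\frac12,\kappa\rho\tanh(\kappa\rho)\}$ on $K$. Then, on $K \setminus \gamma(\bbR)$,
\[
	\nabla^2h = d\rho^2+\rho\nabla^2\rho
	\geq d\rho^2+c\rho^2\big(g-d\rho^2\big)
	\geq c\big(d\rho^2+\rho^2g\big).
\]
The last assertion follows because $\nabla^2h=\sum_i dy_i \otimes dy_i$ at the points of $\gamma$.
\end{proof}

\section{Convex potentials with small gap}\label{sec: proof}

\subsection{Convexity of the potentials}

Large multiples of $h$ absorb two kinds of terms. The proof of the second statement below is the usual compactness argument for Finsler's lemma on quadratic forms.

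\begin{lem}\label{lem: convexification}
Let $F \in C^\infty(X)$. The following hold on $K$ for all sufficiently large $L$.
\begin{enumerate}
	\item[(i)] We have $\nabla^2\big((L+F)h\big) \geq 0$.
	\item[(ii)] If $(F \circ \gamma)''>0$, then $\nabla^2(F+Lh)$ is positive definite.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $v$ be a unit vector based in $K \setminus \gamma(\bbR)$. By Lemma~\ref{lem: Hessian} we have, with a constant $C$ depending only on the $C^2$-norm of $F$ on $K$,
\begin{align*}
	\nabla^2(Fh)(v,v)
	&= F\,\nabla^2h(v,v)+2\rho\,d\rho(v)\,dF(v)+\tfrac12\rho^2\,\nabla^2F(v,v) \\
	&\geq -C\,\nabla^2h(v,v)-C\big(d\rho(v)^2+\rho^2\big) \\
	&\geq -C(1+c^{-1})\,\nabla^2h(v,v).
\end{align*}
By continuity, the resulting inequality holds on all of $K$. So any $L \geq C(1+c^{-1})$ works.

(ii) Let $S$ be the compact set of unit vectors based in $K$. The open subsets
\[
	U_L := \big\{v \in S \mid \nabla^2(F+Lh)(v,v)>0\big\} \qquad (L \geq 0)
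\]
increase with $L$ since $\nabla^2h \geq 0$. They also cover $S$. Indeed, if $v=\pm\gamma'(t)$, then $\nabla^2F(v,v)=(F\circ\gamma)''(t)>0$, and for all other $v$ we have $\nabla^2h(v,v)>0$. By compactness, $U_L=S$ for all large $L$.
\end{proof}

\begin{lem}\label{lem: convex potential}
For every smooth $f \colon \bbR \to (0,\infty)$, the Hessian of $V_N$ is positive definite on $K$ for all sufficiently large $N$.
\end{lem}

\begin{proof}
Recall that $q$ and $V_0$ do not depend on $N$. By Lemma~\ref{lem: formula} we have $(V_0\circ\gamma)''=2$ and
\[
	V_N = (V_0+2Nh)+2N\big(N+(2q-1)\big)h-mN.
\]
For large $N$, the Hessian of the first summand is positive definite on $K$ by Lemma~\ref{lem: convexification}(ii), and that of the second is non-negative on $K$ by Lemma~\ref{lem: convexification}(i). The third is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

It remains to choose first $f$ and then $N$.

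\begin{proof}[Proof of Theorem~\ref{thm: main}]
Pick distinct points $\gamma(t_1),\dots,\gamma(t_k) \in \Omega$ and functions $\chi_1,\dots,\chi_k \in C_c^\infty(\Omega)$ with pairwise disjoint supports such that $\chi_i=1$ near $\gamma(t_i)$. Let $\beta \geq 0$ be a smooth function on $\bbR$ that is positive at $t_1,\dots,t_k$ and supported so close to these points that all $\nabla\chi_i$ vanish on $\gamma(\operatorname{supp}\beta)$. For $f := 1+M\beta$ with $M>0$, consider the quotients
\[
	R_i := \frac{\int_{\bbR}|\nabla\chi_i|^2(\gamma(t))\,f(t)^2\,dt}{\int_{\bbR}\chi_i^2(\gamma(t))\,f(t)^2\,dt}
	\qquad (i=1,\dots,k).
\]
The numerators do not depend on $M$, while the denominators tend to infinity with $M$. Fix $M$ such that $R_i<\varepsilon$ for all $i$, and let $u_N$ and $V_N$ be given by Definition~\ref{def: potentials} for this $f$.

By construction, $u_N^2 \dvol=f(t)^2e^{-(N+q(t))|y|^2}\,dt\,dy$. For any continuous function $\varphi$ with compact support in $X$, the substitution $y=z/\sqrt{N}$ thus gives
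\begin{align*}
	N^{m/2}\int_X \varphi\,u_N^2 \dvol
	&= \int_{\bbR}\int_{\bbR^m}\varphi\big(t,z/\sqrt{N}\big)\,f(t)^2e^{-(1+q(t)/N)|z|^2}\,dz\,dt \\
	&\longrightarrow \pi^{m/2}\int_{\bbR}\varphi(\gamma(t))\,f(t)^2\,dt
	\qquad \text{as } N \to \infty.
\end{align*}
Dominated convergence applies here because only $t$ in a fixed compact interval contribute, and on this interval $1+q/N \geq \frac12$ for large $N$. Taking $\varphi=|\nabla\chi_i|^2$ and $\varphi=\chi_i^2$, we find
\[
	\lim_{N\to\infty}\frac{\int_\Omega|\nabla\chi_i|^2u_N^2 \dvol}{\int_\Omega\chi_i^2u_N^2 \dvol}=R_i<\varepsilon
	\qquad (i=1,\dots,k).
\]
Hence, for all sufficiently large $N$, the potential $V=V_N$ satisfies $0 \leq \lambda_1<\lambda_k<\varepsilon$ by Lemma~\ref{lem: ground state}, and its Hessian is positive definite on $K \supseteq \Omega$ by Lemma~\ref{lem: convex potential}.
\end{proof}

\end{document}
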